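# The Hookean dumbbell model has no Leray solution for a dense set of finite-energy data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Navier–Stokes–Fokker–Planck system for Hookean dumbbells with centre-of-mass diffusion. Barrett–Süli and Dębiec–Süli constructed global solutions for data of finite energy and entropy, but with a defect measure in the stress. Whether the defect can be removed has remained open. We prove that it cannot. In dimensions two and three, on every bounded Lipschitz domain, a dense set of such data admits no weak solution satisfying the energy inequality, on any time interval. In dimension two the result is sharp on the Lebesgue scale: solutions exist whenever the initial stress lies in $L^p$ for some $p>1$.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain, and let $\mu,\nu>0$. The Hookean dumbbell model is

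$$
\begin{aligned}
&\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla p=\operatorname{div}\sigma,\qquad \operatorname{div}u=0,\qquad \sigma=\int_{\mathbb R^d}q\otimes q\,\psi\,dq,\\
&\partial_t\psi+u\cdot\nabla\psi-\mu\Delta\psi=\operatorname{div}_q\big(\nabla_q\psi+q\psi-(\nabla u)q\,\psi\big),
\end{aligned}\tag{1}
$$

with $u=0$ and $\partial_n\psi=0$ on $\partial\Omega$. Here $(\nabla u)_{ik}=\partial_ku_i$.

Let $\mathcal X$ be the set of data $(u_0,\psi_0)$ of finite energy and entropy. That is, $u_0$ lies in the $L^2$-closure of the solenoidal fields in $C_c^\infty(\Omega)$, and

$$\psi_0\ge0,\qquad \int\psi_0\,dq=1\ \text{ for a.e. }x,\qquad \iint\psi_0\log(\psi_0/M)\,dq\,dx<\infty,$$

where $M$ is the standard Gaussian. The initial stress $\sigma_0$ then lies in $L^1$. We give $\mathcal X$ the topology of the norm $\|u_0\|_{L^2}+\|(1+|q|^2)\psi_0\|_{L^1}$.

**Definition.** A *Leray solution* on $(0,T)$ is a pair $(u,\psi)$ with the following properties.

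1. The field $u\in C_w([0,T];L^2)\cap L^2(0,T;H_0^1)$ is solenoidal, $u(0)=u_0$, and $\sigma\in L^\infty(0,T;L^1)$. The momentum equation holds against smooth, compactly supported, solenoidal fields.
2. We have $\psi\ge0$, $\int\psi\,dq=1$ and $\nabla_x\sqrt\psi\in L^2_{t,x,q}$. The Fokker–Planck equation, with datum $\psi_0$, holds against $C_c^\infty([0,T)\times\overline\Omega\times\mathbb R^d)$.
3. For a.e. $t$,

$$\|u(t)\|_2^2+\int_\Omega\operatorname{tr}\sigma(t)+2\nu\int_0^t\|\nabla u\|_2^2+2\int_0^t\!\!\int_\Omega\operatorname{tr}(\sigma-I)\le\|u_0\|_2^2+\int_\Omega\operatorname{tr}\sigma_0.\tag{2}$$

### Previous results

Global weak solutions are known for several modifications of (1):

- finitely extensible springs, by Barrett–Süli [1] and, for $\mu=0$, by Masmoudi [7];
- spring potentials growing faster than $|q|^2$, by Barrett–Süli [2];
- corotational drag, by Dębiec–Süli [4].

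For (1) itself, large-data global existence is known only for $d=2$ and more regular data, by Barrett–Süli [3], La [6] and Dębiec–Süli [5]. The last of these assumes $\partial\Omega\in C^{2,\alpha}$, $u_0\in H_0^1$ and $\sigma_0\in W_n^{1/2,4/3}$.

For $d=2,3$, Barrett and Süli [3] constructed subsolutions, in which a positive semidefinite measure $m_{NS}$ is added to $\sigma$ in the momentum equation. For all data in $\mathcal X$, Dębiec and Süli [5] constructed *generalised dissipative solutions*. These have all the properties in the definition above, except that the momentum equation contains $\sigma+m_{NS}$. Both papers leave open the existence of solutions without defect.

### New results

**Theorem 1.** *Let $d\in\{2,3\}$, and let $\Omega,\mu,\nu$ be as above. There is a dense subset of $\mathcal X$ whose elements admit no Leray solution on $(0,T)$ for any $T>0$.*

In particular, existence fails locally in time, without forcing, and arbitrarily close to the equilibrium $(0,M)$. The next statement follows immediately.

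**Corollary.** *For these data, every generalised dissipative solution has $m_{NS}\not\equiv0$ on every interval $(0,T)$. Moreover, $\operatorname{div}m_{NS}$ cannot be absorbed into the pressure.*

**Theorem 2.** *Let $d=2$, $(u_0,\psi_0)\in\mathcal X$, and $\sigma_0\in L^p(\Omega)$ for some $p>1$. Then a Leray solution exists on $(0,T)$ for every $T$.*

Theorem 1 uses the energy inequality (2), but only from time zero. It assumes no local energy inequality, symmetry or extra regularity of the solution. It does not decide global existence for smooth data in three dimensions.

### The idea

This paragraph is heuristic. The initial stress is singular along a segment, or at a point if $d=2$. Diffusion forms a core of radius $\sqrt t$, which absorbs the surrounding stress and has mass $m(t)$ per unit length. The absorbed stress has almost no $e_1\otimes e_1$ component, yet the momentum equation forces the core to be nearly isotropic. The flow must therefore supply this component by stretching polymers that are already in the core. Between times $s$ and $t$ their energy is multiplied by about $m(t)/m(s)$. Letting $s\to0$, a fixed part of the stress has to be carried by infinitely long polymers.

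The main difficulty is to show that every Leray solution must behave in this way. Section 4 proves isotropy. Sections 5 and 6 show that the velocity is close to an explicit field. Section 7 gives the contradiction. We use the relative entropy method of Dafermos and DiPerna, with a new functional built on the classical Oldroyd-B free energy $\operatorname{tr}\sigma-\log\det\sigma$. We also use Moser's device of estimating logarithms and small powers of supersolutions [8].

## 2. Moments

Unmarked spatial integrals and norms are over $\Omega$. Put

$$\langle q\rangle=(1+|q|^2)^{1/2},\qquad [F]=\int F\psi\,dq,\qquad \mathcal L=\partial_t+u\cdot\nabla-\mu\Delta,\qquad W=\nabla u-I.$$

Suppose $F\in C^2(\mathbb R^d)$ and that $F$, $\langle q\rangle\nabla F$ and $\nabla^2F$ are bounded. By Cauchy–Schwarz, $|\nabla[F]|\le2\|F\|_\infty\|\nabla_x\sqrt\psi\|_{L_q^2}$, so $[F]\in L^\infty\cap L_t^2H_x^1$. Test the Fokker–Planck equation with $\varphi(t,x)F(q)$ times a cutoff in $q$, and remove the cutoff by dominated convergence. This gives

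$$\mathcal L[F]=[(Wq)\cdot\nabla F+\Delta F],\tag{3}$$

with the Neumann condition and initial value $\int F\psi_0\,dq$. The right side lies in $L^2_{t,x}$. Hence $\partial_t[F]\in L_t^2(H^1)'$ and the usual chain rule applies.

For $F$ of quadratic growth we use the truncation $F^\varepsilon=F/(1+\varepsilon|q|^2)$, $0<\varepsilon\le1$. Call $F$ *admissible* if

$$0<F\le C\langle q\rangle^2,\qquad \langle q\rangle|\nabla F|+|\nabla^2F|\le CF.$$

Then $[F^\varepsilon]\uparrow[F]$ as $\varepsilon\downarrow0$, and, uniformly in $\varepsilon$,

$$|\mathcal L[F^\varepsilon]|\le C(1+|\nabla u|)[F^\varepsilon].\tag{4}$$

We write $F_0=1+2|q|^2$ and $z_0=[F_0]=1+2\operatorname{tr}\sigma$.

## 3. The data

We write formulas for $d=3$. For $d=2$, delete the third coordinate, row and column. Let $x'=(x_1,x_2)$ and $\nabla^\perp=(\partial_2,-\partial_1,0)$.

After a translation, $\{|x'|\le4r_0,\ |x_3|\le4r_0\}\subset\Omega$ for some $r_0>0$. Choose $\chi_0\in C_c^\infty(-2r_0,2r_0)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $[-r_0,r_0]$. Set

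$$\chi=\chi_0(|x'|)\chi_0(x_3),\qquad G_\tau=\frac{e^{-|x'|^2/4\tau}}{4\pi\tau},\qquad \rho=\rho_t=G_{\mu t},\qquad \omega=\chi\rho_t.$$

We use the following functions of time:

$$\ell=\log\frac1t,\qquad j=\log\ell,\qquad m=j^{-4},\qquad \beta=\frac{m'}m=\frac4{t\ell j},\qquad \kappa=\frac m{t\ell^2}.$$

Note that $\int_0^t\kappa\le m/\ell$, and that $\beta j^{-c}$ is integrable at $0$ for every $c>0$. We often sum over the blocks $J_L=[e^{-2L},e^{-L}]$, where $L$ is a large power of $2$. On $J_L$ we have $\ell\simeq L$, and $\int_{J_L}dt/t=L$.

Fix $t_0>0$ with $j(t_0)\ge2$. Define

$$K_s=\operatorname{diag}\Big(\frac1{j(s)},\,2-\frac1{j(s)},\,1\Big),\qquad \Sigma=\chi\int_0^{t_0}\rho_{s/\ell(s)}K_s\,dm(s),$$

$$\Psi(t)=16\pi\nu^2(\mu+\nu)\int_0^{t_0}a(s)\,s\,\partial_1\partial_2G_{\nu(t+s)}\,ds,\qquad a(s)=s\beta(s)\Big(1-\frac1{j(s)}\Big),$$

and $U=\nabla^\perp\big(\chi(x/2)\Psi\big)$. Our data are

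$$u_0=U(0),\qquad \psi_0(x,\cdot)=\text{the centred Gaussian with covariance }\sigma_0=I+\Sigma(x).\tag{5}$$

The entropy of $\psi_0$ is $\frac12\int(\operatorname{tr}\Sigma-\log\det(I+\Sigma))\le Cm(t_0)$.

From now on $t$ is small, and in particular $\sqrt t<t_0$.

**Lemma 3.** *We have $u_0\in L^2$, and $\|u_0\|_2\to0$ as $t_0\to0$. Moreover,*

$$\|\nabla U\|_\infty\le C\beta,\qquad \|\nabla U\|_2\le C\beta\sqrt t,\qquad \|U\|_4^2\le\frac C{\ell^2\sqrt t},\qquad \|\partial_tU-\nu\Delta U\|_2\le C,\tag{6}$$

$$\|U(t)-u_0\|_2^2+\int_0^t\|\nabla U\|_2^2\le C/\ell.\tag{7}$$

*For every bounded, weakly differentiable matrix field $Y$,*

$$\Big|\int\omega\,Y:\big(2\nabla U-\beta(I-K_t)\big)\Big|\le C\beta\Big(t\int\omega|\nabla Y|^2\Big)^{1/2}+\frac{C\beta}\ell\|Y\|_\infty.\tag{8}$$

*Proof.* The planar field $V=\nabla^\perp\Psi$ solves $\partial_tV=\nu\Delta V$. Splitting at $s=\sqrt t$ shows that

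$$\int_0^{t_0}a(s)s(t+s)^{-2-b}\,ds\le C_ba(t)t^{-b}\qquad(b>0).$$

Hence $\|V\|_{L^p(\mathbb R^2)}\le Ca\,t^{1/p-1/2}$ for $p>2$, and $\|\nabla V\|_{L^p(\mathbb R^2)}\le Ca\,t^{1/p-1}$ for $p\ge2$.

Since $\int_0^ta^2\,ds/s\le C/\ell$, the energy identity for the heat equation gives $V(0)\in L^2$. By Plancherel,

$$\|V(t)-V(0)\|_2^2\le\|V(0)\|_2^2-\|V(t)\|_2^2\le C/\ell.$$

Also $|\widehat{V(0)}|$ decreases to zero pointwise as $t_0\downarrow0$. Away from $x'=0$, the function $\Psi$ is smooth up to $t=0$ and tends to zero with $t_0$. The cutoff contributes only $O(1+|V|)$ to $\nabla U$ and to $\partial_tU-\nu\Delta U$. This proves everything except (8).

We have $\partial_1^2\partial_2^2G_\tau(0)=1/(16\pi\tau^3)$. Therefore

$$\int_{\mathbb R^2}\rho_t\,\partial_1V_1=\nu^2(\mu+\nu)\int_0^{t_0}\frac{a(s)s\,ds}{((\mu+\nu)t+\nu s)^3}=\frac{a(t)}{2t}+O(\beta/\ell).$$

Here we used $|a(s)-a(t)|\le Ca(t)|\log(s/t)|/\ell(t)$ for $t^2\le s\le\sqrt t$. The other values of $s$ contribute $O(t^{-1/2})$. The off-diagonal averages vanish by parity, so

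$$2\int_{\mathbb R^2}\rho_t\nabla V=\beta(I-K_t)+O(\beta/\ell).$$

We have $U=V$ near $\operatorname{supp}\chi$, and the mass of $\rho_t$ outside $\{|x'|<r_0\}$ is $e^{-c/t}$. On each slice $x_3=\text{const}$, subtract from $Y$ its weighted mean $\bar Y$ and apply the Gaussian Poincaré inequality on a convex set:

$$\int_{|x'|<r_0}\rho_t|Y-\bar Y|^2dx'\le2\mu t\int_{|x'|<r_0}\rho_t|\nabla Y|^2dx'.\tag{9}$$

Integrating against $\chi_0(x_3)$ gives (8). ∎

We also need the following inequality, for $f\in H_0^1(\Omega)$ and $t\le t'\le2t$:

$$\int\rho_{t'}f^2\le Cj\|\nabla f\|_2^2+\frac C{t\ell^2}\|f\|_2^2.\tag{10}$$

To prove it, split $f$ on each planar slice at the frequencies $1/(\ell\sqrt t)$ and $1/\sqrt t$. The three pieces satisfy

$$\|f_{\rm lo}\|_\infty^2\le \frac{C\|f\|_2^2}{t\ell^2},\qquad \|f_{\rm mid}\|_\infty^2\le Cj\|\nabla f\|_2^2,\qquad \|f_{\rm hi}\|_2^2\le Ct\|\nabla f\|_2^2.$$

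Now use $\int\rho_{t'}\,dx'=1$ and $\rho_{t'}\le C/t$.

**In Sections 4–7 we suppose that $(u,\psi)$ is a Leray solution with the data (5).** Constants may depend on the data. We decrease $T$ whenever convenient.

## 4. The core is isotropic

Let $z\ge0$ be a truncated moment, let $n(t)>0$ be smooth, and put $X=z/(n\rho)$. Since $\mathcal L\rho=u\cdot\nabla\rho$, the chain rule gives

$$\mathcal L(\rho f(X))=f'\mathcal L(z/n)+(f-Xf')\,u\cdot\nabla\rho-\mu\rho f''|\nabla X|^2.$$

Multiply by $\chi$ and integrate by parts:

$$
\begin{aligned}
\frac d{dt}\int\omega f(X)={}&\int\frac\chi nf'\mathcal Lz-\frac{n'}n\int\omega Xf'-\int\omega f''\,\nabla X\cdot(\mu\nabla X-Xu)\\
&+\int\rho\,(\mu f\Delta\chi+Xf'u\cdot\nabla\chi).
\end{aligned}\tag{11}
$$

**Lemma 4.** *Let $F$ be admissible and put $y_F=\log(1+[F]/\rho)$. Then*

$$\int_{J_L}\!\int\omega|\nabla y_F|^2\le C\sqrt L,$$

*where $C$ depends on $F$ only through its admissibility constant. In particular, the bound is uniform over the truncations $F^\varepsilon$.*

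*Proof.* Use (11) with $z=[F^\varepsilon]$, $n=1$ and $f(X)=\log(1+X)$. We have $0\le\rho f\le z$, and $z$ is bounded in $L_t^\infty L_x^1$. By (4) and Young's inequality,

$$\frac\mu2\int_{J_L}\!\int\omega|\nabla y_{F^\varepsilon}|^2\le C+C\int_{J_L}\!\int\rho\,(1+|\nabla u|+|u|^2).$$

Since $\int\rho|\nabla u|\le Ct^{-1/2}\|\nabla u\|_2$, Cauchy–Schwarz and (10) bound the right side by $C\sqrt L$. Let $\varepsilon\to0$. ∎

**Proposition 5.** *Let $\mathcal A=|\sigma_{11}-\sigma_{22}|/(z_0+\rho)$. Then*

$$\int_{J_L}\frac{dt}t\int\omega\mathcal A\le CL^{1-1/48}.$$

We first prove a local estimate. Let $\mathcal F$ consist of $F_0$ and the admissible functions $F_{ik}=F_0+q_iq_k$, and write $y_{ik}=y_{F_{ik}}$. If $d=2$, we regard all functions in the local estimate as functions of three variables that do not depend on $x_3$.

Given a small $r>0$ and a point $x_0$ with $x_0'=0$, replace $u$ by $ru(r^2t,x_0+rx)$ and each moment $z$ by $r^2z(r^2t,x_0+rx)$. This scaling preserves $\rho$ and the momentum equation, and (4) becomes $|\mathcal Lz|\le C(r^2+|\nabla u|)z$. In the rescaled variables put

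$$D_k=(-k,k)^3,\qquad Q=(1,2)\times D_2,\qquad Q^*=(1,3)\times D_4,$$

$$\Lambda=1+\iint_{Q^*}z_0,\qquad \delta^2=r^4+\iint_{Q^*}(|u|^2+|\nabla u|^2)+\liminf_{\varepsilon\to0}\sum_{F\in\mathcal F}\iint_{Q^*}|\nabla y_{F^\varepsilon}|^2.$$

**Lemma 6.** *If $\delta\le1$, then $\|y_{11}-y_{22}\|_{L^1(Q)}\le C\Lambda\delta^{1/6}$.*

*Proof.* We show that $\sigma/\rho$ is close to a constant matrix off a small exceptional set. We then test the momentum equation with a field whose gradient almost vanishes on that set. On $Q^*$, the functions $\rho$, $1/\rho$ and $\nabla\rho$ are bounded.

*Step 1: the logarithms are almost constant.* For $y=y_{F^\varepsilon}$, the chain rule gives

$$|\mathcal Ly|\le C\big(|\nabla y|^2+|\nabla y|+r^2+|\nabla u|+|u|\big).$$

Hence the average of $y$ against a fixed bump function in $D_2$ has total variation in time at most $C\delta$, along a sequence realising the liminf. Apply Poincaré's inequality and let $\varepsilon\to0$. If $c_F$ is the mean of $y_F$ over $Q$, we obtain

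$$\|y_F-c_F\|_{L^1(Q)}\le C\delta,\qquad 1\le e^{c_F}\le C\Lambda.\tag{12}$$

The last bound is Jensen's inequality.

*Step 2: weighted higher integrability.* Let $v$ be $u$ times a cutoff in $C_c^\infty(D_4)$ that equals $1$ on $D_3$, extended by zero outside $Q^*$. Put $b=r^2\mathbf 1_{Q^*}+|\nabla v|$, and let $H_\tau=e^{\mu\tau\Delta}$ on $\mathbb R^3$. For a large fixed $C_1$ and $1<t<3$, define

$$\Pi(t)=C_1\int_0^2H_\tau\big(b+|v|^2\big)(t+\tau)\,d\tau\ge0.$$

Thus $-\partial_t\Pi-\mu\Delta\Pi=C_1(b+|v|^2)$.

Let $\varphi$ be a smooth cutoff that equals $1$ on $Q$ and is supported in $\{t<3\}\times D_3$. Put $\Theta=\varphi^2e^{-\Pi}$. By Young's inequality,

$$(\partial_t+u\cdot\nabla+\mu\Delta)\Theta\ge\Theta\Big(C_1b+\frac\mu2|\nabla\Pi|^2\Big)-C\mathbf 1_{D_3}.$$

For $Z=[F^\varepsilon]^{2/5}$ we have $\mathcal L(Z^2)\ge\mu|\nabla Z|^2-CbZ^2$ on $D_3$. If $C_1$ is large enough, it follows that

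$$\frac d{dt}\int\Theta Z^2\ge\frac\mu2\int\Theta\big(|\nabla Z|^2+Z^2|\nabla\Pi|^2\big)-C\int_{D_3}Z^2.$$

Integration over $(t,3)$ bounds $\Theta^{1/2}Z$ in $L_t^\infty L_x^2\cap L_t^2H_x^1\subset L^{10/3}_{t,x}$ by $C\Lambda^{2/5}$. Thus

$$\iint_Qe^{-5\Pi/3}[F]^{4/3}\le C\Lambda^{4/3}.\tag{13}$$

To justify this computation, approximate $b+|v|^2$ in $L^1$ by smooth nonnegative functions. The resulting error tends to zero because $Z$ is bounded. Then use Fatou's lemma, first for this approximation and then as $\varepsilon\to0$.

*Step 3: the exceptional set.* Put

$$\mathcal D(x)=\int b^2\,dt,\qquad \mathcal G(t,x)=\int_0^2|\tau\Delta H_\tau v(t)|^2\,\frac{d\tau}\tau,$$

$$E=\Big\{x\in D_2:\ \sup_{\tau>0}\tau H_\tau\mathcal D(x)+\int\mathcal G(t,x)\,dt>\varepsilon_*\Big\},\qquad Q'=(1,2)\times(D_2\setminus E).$$

We claim that $\iint_{Q'}e^{15\Pi}\le C$ if $\varepsilon_*\in(0,1)$ is a small enough constant.

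Write $H_\tau v=H_2v-\mu\int_\tau^2\Delta H_sv\,ds$. By Cauchy–Schwarz and the Gaussian Poincaré inequality,

$$H_\tau|v|^2\le|H_\tau v|^2+2\mu\tau H_\tau b^2\le C\|v\|_2^2+C\log(2/\tau)\,\mathcal G+2\mu\tau H_\tau b^2.$$

For $f\ge0$ and $s/2\le\tau\le s$ we have $H_\tau f\le CH_sf$. So at points $x\in D_2\setminus E$,

$$\int_{s/2}^s\tau H_\tau b^2(t+\tau)\,d\tau\le C\varepsilon_*,\qquad \int_{s/2}^sH_\tau b(t+\tau)\,d\tau\le C\sqrt{\varepsilon_*}.$$

Hence, on $Q'$, the part of $\Pi$ coming from $\tau>2^{-n}$ is at most $C+C\sqrt{\varepsilon_*}\,n$. The remaining part has $L^1_{t,x}$ norm at most $C2^{-n}$. Therefore

$$\big|Q'\cap\{\Pi>C+1+C\sqrt{\varepsilon_*}\,n\}\big|\le C2^{-n}\qquad(n\ge1),$$

which proves the claim. Fix such an $\varepsilon_*$.

Hölder's inequality and (13) now give $\|[F]\|_{L^{6/5}(Q')}\le C\Lambda$. Combine this with (12) and the bound $|e^y-e^c|\le(e^y+e^c)\min(1,|y-c|)$. We obtain

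$$\|\sigma-\rho\bar X\|_{L^1(Q')}\le C\Lambda\delta^{1/6},\qquad\text{where } \bar X_{ik}=e^{c_{F_{ik}}}-e^{c_{F_0}}.\tag{14}$$

*Step 4: every projection of $E$ onto a line is small.* Fix a unit vector $e$, and let $\mathcal D_e(s)$ be the integral of $\mathcal D$ over the plane $e\cdot x=s$. Then $\|\mathcal D_e\|_1\le C\delta^2$. Also $\tau H_\tau\mathcal D(x)$ is bounded by a constant times the Hardy–Littlewood maximal function of $\mathcal D_e$ at $e\cdot x$.

The embedding $H^2(\mathbb R^2)\subset L^\infty$ gives

$$\int\sup_{e\cdot x=s}|f|^2\,ds\le C\big(\tau^{-1}\|f\|_{L^2(\mathbb R^3)}^2+\tau\|\nabla^2f\|_{L^2(\mathbb R^3)}^2\big).$$

Apply this to $f=\tau\Delta H_\tau v$, integrate against $dt\,d\tau/\tau$, and use Plancherel:

$$\int\sup_{e\cdot x=s}\Big(\int\mathcal G\,dt\Big)ds\le C\iint|\nabla v|^2\le C\delta^2.$$

By the weak maximal inequality and Chebyshev's inequality, there is a set $E_e\subset\mathbb R$ such that

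$$|E_e|\le C\delta^2,\qquad E\subset\{x:e\cdot x\in E_e\}.$$

*Step 5: the test field.* Let $\Upsilon=x_1x_2\varphi_0(x)$, where $\varphi_0\in C_c^\infty(D_1)$ is radial, nonnegative and nonzero. Expand $\Upsilon=\sum_{\xi\ne0}a_\xi e^{i\xi\cdot x}$ in a Fourier series on $D_2$. The coefficients decay rapidly. Define

$$f_\xi''(s)=-|\xi|^2e^{i|\xi|s}\mathbf 1_{E_{\xi/|\xi|}}(s),\qquad f_\xi(0)=f_\xi'(0)=0,\qquad \Upsilon_1=\operatorname{Re}\sum_\xi a_\xi f_\xi\Big(\frac{\xi\cdot x}{|\xi|}\Big).$$

On $D_2$ we have $|\nabla^2\Upsilon_1|\le C$ and $\|\Upsilon_1\|_{W^{1,\infty}}+\|\nabla^2\Upsilon_1\|_{L^1}\le C\delta^2$. Moreover, $\nabla^2\Upsilon_1=\nabla^2\Upsilon$ a.e. on $E$.

Take $\varphi_1\in C_c^\infty(D_2)$ equal to $1$ on $D_1$, and put $\widetilde\Upsilon=\Upsilon-\varphi_1\Upsilon_1$. Then

$$|\nabla^2\widetilde\Upsilon|\le C,\qquad |\nabla^2\widetilde\Upsilon|\le C\delta^2\ \text{ a.e. on }E,\qquad \|\nabla^2(\widetilde\Upsilon-\Upsilon)\|_{L^1}\le C\delta^2.$$

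Test the momentum equation with $\zeta(t)\nabla^\perp\widetilde\Upsilon$, where $0\le\zeta\in C_c^\infty(1,2)$ is fixed and nonzero. This Lipschitz field is allowed by mollification, since $\sigma\in L^1$. The terms containing $u$ are $O(\delta)$. The stress on $E$ contributes $O(\Lambda\delta^2)$. By (14),

$$\Big|\iint\zeta\rho\,\bar X:\nabla\nabla^\perp\Upsilon\Big|\le C\Lambda\delta^{1/6}.$$

By parity, this integral equals $(\bar X_{11}-\bar X_{22})\iint\zeta\,\Upsilon\,\partial_1\partial_2\rho$. The last factor is a positive constant, because $\partial_1\partial_2\rho=x_1x_2\rho/(2\mu t)^2$. Hence

$$|c_{F_{11}}-c_{F_{22}}|\le|\bar X_{11}-\bar X_{22}|\le C\Lambda\delta^{1/6},$$

and (12) completes the proof. ∎

*Proof of Proposition 5.* Let $f=\min(1,|y_{11}-y_{22}|)$. Since $\sigma_{11}-\sigma_{22}=\rho(e^{y_{11}}-e^{y_{22}})$, we have $\mathcal A\le Cf$. By Lemma 6 and $f\le1$, every rescaled cell satisfies

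$$\iint_Qf\le C\Lambda^{1/2}\delta^{1/12},$$

whatever the size of $\delta$.

Use the $O(L)$ radii with $r^2\in2^{-\mathbb N}$ for which $(r^2,2r^2)$ meets $J_L$, and the centres $x_0=(0,0,kr)$, $k\in\mathbb Z$. Give each cell the weight $\pi=r\inf_{x_0+rD_4}\chi$, and discard cells of weight zero. If $d=2$, take one cell of weight $1$ for each radius. By scaling, (2), (10) and Lemma 4,

$$\sum\pi\le\sum\pi\Lambda\le CL,$$

$$\sum\pi\delta^2\le C+C\sup_\varepsilon\int_{J_{L/2}\cup J_L\cup J_{2L}}\int\Big(|\nabla u|^2+\rho|u|^2+\sum_{F\in\mathcal F}\omega|\nabla y_{F^\varepsilon}|^2\Big)\le C\sqrt L.$$

Since $\chi$ is Lipschitz, Hölder's inequality gives

$$\int_{J_L}\frac{dt}t\int_{|x'|<\sqrt t}\omega f\le C+C\sum\pi\Lambda^{1/2}\delta^{1/12}\le CL^{1-1/48}.$$

The disc $|x'|<\sqrt t$ carries a fixed fraction of the mass of $\rho_t$. So (9) implies

$$\int\omega f\le C\int_{|x'|<\sqrt t}\omega f+C\Big(t\int\omega|\nabla f|^2\Big)^{1/2}+Ce^{-c/t}.$$

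By Lemma 4, the last two terms contribute $O(L^{3/4})$ after integration over $J_L$ against $dt/t$. ∎

## 5. A relative entropy

Let $g_s(t)$ solve $\partial_tg_s=\mu\Delta g_s$ in $\Omega$, with the Neumann condition and $g_s(0)=\chi\rho_{s/\ell(s)}$. Define

$$h=1+\int_0^tg_s(t)\,dm(s),\qquad \theta=\int_t^{t_0}g_s(t)\,dm(s),\qquad \gamma=m'(t)g_t(t).$$

Thus $\partial_th=\mu\Delta h+\gamma$. The weight $h$ describes the core, and $\theta$ describes the stress that has not yet been absorbed.

**Lemma 7.** *For $p\in\{2,\infty\}$,*

$$\|h-1-m\omega\|_1\le\frac{Cm}\ell,\qquad \|\gamma-m'\omega\|_1\le\frac{Cm'}\ell,\qquad m\omega\le Ch,$$

$$\|h\|_p\le Cm\,t^{1/p-1},\qquad \|\theta\|_p\le\frac{Cm}\ell\,t^{1/p-1},\qquad h\le C+\int_0^t\rho_{t+s/\ell(s)}\,dm(s).$$

*Proof.* Put $t'=t+s/\ell(s)$. The function $(\chi+\mu t\,\partial_3^2\chi)\rho_{t'}$ solves the heat equation up to a uniformly bounded error. By the maximum principle,

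$$|g_s(t)-\chi\rho_{t'}|\le Ct(1+\rho_{t'})\le C.$$

For $s\le t$ we have $\|\rho_{t'}-\rho_t\|_{L^1(\mathbb R^2)}\le C/\ell$ and $\rho_{t'}\ge\rho_t/2$. Together with $h\ge1$, these facts give all the claims about $h$ and $\gamma$.

For $\theta$, put $b=1-1/p$. The range $s>\sqrt t$ contributes $O(t^{-b/2})$ to $\|\theta\|_p$. The range $t\le s\le\sqrt t$ contributes at most

$$\frac{Cm}{\ell j}\int_t^\infty\frac{ds}{s(t+s/\ell)^b}\le\frac{Cm}\ell\,t^{-b},$$

where $m,\ell,j$ are evaluated at $t$. ∎

For positive definite $P$, put $k_s(P)=d\log(K_s:P/d)$. Note that $\operatorname{tr}K_s=d$. The matrix $\sigma$ is positive definite, being the second moment of a probability density. Define, pointwise in $(t,x)$,

$$\Gamma=\min_{P>0}\Big\{P:\sigma-h\log\det P-\int_t^{t_0}g_sk_s(P)\,dm(s)\Big\},\qquad \Phi=\operatorname{tr}\sigma-\Gamma.\tag{15}$$

The expression in braces is strictly convex and coercive. Let $P$ denote its minimiser, and put

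$$S=P^{-1},\qquad \alpha_s=\frac d{K_s:P},\qquad B=2(S-I)(S+I)^{-1}.$$

Write $\phi(x)=x-1-\log x$ for scalars and $\phi(S)=\operatorname{tr}S-d-\log\det S$ for matrices. The Euler–Lagrange equation gives

$$\sigma=hS+\int_t^{t_0}g_s\alpha_sK_s\,dm,\qquad P:\sigma=d(h+\theta),\qquad \Phi=h\phi(S)+d\int_t^{t_0}g_s\phi(\alpha_s)\,dm.\tag{16}$$

We have $\alpha_s\le|S|$. Since $x\le2\phi(x)+2$ and $(x-1)^2/(x+1)\le C\phi(x)$, we also have

$$\operatorname{tr}(\sigma-hS)\le2\Phi+C\theta,\qquad z_0\le4\Phi+Cm/t,\qquad |S-I-B|\le C\phi(S).\tag{17}$$

Finally, set $\mathcal T=\max\{-4,\ \log\det P-k_t(P)\}$. We claim that

$$\mathcal T\le\log j,\qquad \mathcal T\le\frac{|S_{22}-S_{11}|}{S_{11}},\qquad \mathcal T\le(K_t-I):B+C\phi(S).\tag{18}$$

The first bound is the arithmetic–geometric mean inequality for $K_t^{1/2}PK_t^{1/2}$, since $\det K_t\ge1/j$.

For the other two, write $K_t=j^{-1}I+(1-j^{-1})\operatorname{diag}(0,2,1)$. Concavity of the logarithm gives

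$$k_t(P)\ge j^{-1}\log\det P+(1-j^{-1})\log(P_{22}^2P_{33}).$$

Also $\det P\le P_{22}P_{33}/S_{11}$ and $P_{22}S_{22}\ge1$. Hence

$$\log\det P-k_t(P)\le(1-j^{-1})\log\frac{S_{22}}{S_{11}}\le(K_t-I):(S-I)+\phi(S_{11}).$$

Now (18) follows from (17), $\phi(S_{11})\le\phi(S)$ and $|(K_t-I):B|\le4$.

**Lemma 8.** *For a.e. $t$,*

$$\int\Phi(t)+\frac\mu2\int_0^t\!\!\int h|\nabla B|^2\le\int\operatorname{tr}(\sigma(t)-\sigma_0)+\int_0^t\!\!\int\Big(\gamma\mathcal T+C(h+\theta)(1+|u|^2)+Cj\theta|\nabla u|\Big).$$

*Proof.* We first regularise. Replace $dm(s)$ by $\mathbf 1_{s>s_0}dm(s)$, and replace $\sigma$ by

$$A=[\vartheta_\varepsilon\,q\otimes q]+\eta I,\qquad \vartheta_\varepsilon=(1+\varepsilon|q|^2)^{-1}.$$

The weights are now bounded heat solutions with smooth data. By (16), $P$ stays in a compact set of positive definite matrices. By the implicit function theorem, $P\in L_t^2H_x^1$. The chain rule therefore applies up to $t=0$. Since $P$ is a minimiser, its own time derivative does not contribute, and

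$$\frac d{dt}\int\Gamma=\int\Big(P:\mathcal LA+A:(u\cdot\nabla P)+\mu\mathcal I-\gamma\big(\log\det P-k_t(P)\big)\Big),$$

where

$$\mathcal I=-\nabla P:\nabla A+\nabla h\cdot\nabla\log\det P+\int_t^{t_0}\nabla g_s\cdot\nabla k_s(P)\,dm.$$

*Diffusion.* Differentiate the first identity of (16) in $x$ and substitute. The terms containing $\nabla h$ and $\nabla g_s$ cancel, leaving

$$\mathcal I=h\sum_i|P^{1/2}(\partial_iS)P^{1/2}|^2+d\int_t^{t_0}g_s|\nabla\log\alpha_s|^2\,dm\ge h|\nabla B|^2.$$

The inequality follows from $\partial_iB=4(S+I)^{-1}(\partial_iS)(S+I)^{-1}$.

*Transport.* By (16),

$$A:(u\cdot\nabla P)=h\,u\cdot\nabla\log\det P-d\int_t^{t_0}g_s\,u\cdot\nabla\log\alpha_s\,dm\ge-\frac\mu2\mathcal I-C(h+\theta)|u|^2.$$

*Stretching.* Put $A_0=A-\eta I$. By (3),

$$\mathcal LA=WA_0+A_0W^T+2[\vartheta_\varepsilon]I+\mathcal E,\qquad \pm\mathcal E\le2|W|A_1+C\varepsilon A_0,$$

where $A_1=[\vartheta_\varepsilon(1-\vartheta_\varepsilon)\,q\otimes q]\le A_0$. For $s\ge t$ we have $K_s\ge I/j(t)$, so $\alpha_s|K_sP|\le Cj$. Since $\operatorname{div}u=0$, (16) gives $|\operatorname{tr}((\nabla u)AP)|\le Cj\theta|\nabla u|$. Therefore

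$$P:\mathcal LA\ge-Cj\theta|\nabla u|-C(h+\theta)-C(1+|\nabla u|)\,P:(A_1+\eta I).$$

*Limits.* Integrate in time, and let $\varepsilon\to0$, then $\eta\to0$, then $s_0\to0$. At each stage the minimisers converge a.e.

- The quantity $P:(A_1+\eta I)$ is bounded by $d(h+\theta)$ and tends to zero a.e. in the first two limits. Its contribution disappears by dominated convergence.
- At $t=0$, the function $\Gamma$ is bounded below for fixed $\eta$ and $s_0$, and it is increasing in $A$. After $\varepsilon\to0$ it is therefore at least its value at the matrix $I+\int_{s_0}^{t_0}g_s(0)K_s\,dm$. For that matrix $P=I$ and $\Gamma$ equals the trace, which tends to $\operatorname{tr}\sigma_0$ in $L^1$.
- At time $t$ we use $\Gamma\le\operatorname{tr}\sigma+d\eta$ and Fatou's lemma.
- The gradient term is lower semicontinuous.
- The term $\gamma\mathcal T$ converges by domination, because $\int_0^tm'(4+\log j)<\infty$.

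In the remaining terms the regularised weights are at most $h$ and $\theta$. ∎

## 6. The velocity is close to $U$

Put $w=u-U$ and $R(t)=\|w(t)\|_2^2+\int\Phi(t)$.

**Proposition 9.** *For a.e. small $t$,*

$$R(t)+\int_0^t\|\nabla w\|_2^2\le\frac{Cm}\ell.\tag{19}$$

*Consequently,*

$$\int_0^T\Big(t^{-1/2}\|\nabla w\|_2+\int\rho|u|^2\Big)dt<\infty.\tag{20}$$

*Proof.* Recall that $\|w\|_2\le C$. Lemma 7, (6) and (10) give

$$\int(h+\theta)(1+|u|^2)\le Cmj\|\nabla w\|_2^2+\frac{Cm}{t\ell}\|w\|_2^2+C\kappa,$$

$$j\int\theta|\nabla u|\le Cj^2m\|\nabla w\|_2^2+C\kappa,\qquad \int\gamma\mathcal T\le m'\int\omega\mathcal T+C\kappa.$$

Since $m=j^{-4}$, for small $t$ Lemma 8 becomes

$$
\begin{aligned}
\int\Phi(t)+\frac\mu2\int_0^t\!\!\int h|\nabla B|^2\le{}&\int\operatorname{tr}(\sigma(t)-\sigma_0)\\
&+\int_0^t\Big(m'\!\int\omega\mathcal T+\frac\nu2\|\nabla w\|_2^2+\frac{C\beta}{j^3}\|w\|_2^2+C\kappa\Big).
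\end{aligned}\tag{21}
$$

*Step 1: a crude bound.* Test the momentum equation on $(0,t)$ with the fixed field $v=U(\sqrt t)$. By (6), $(u(t)-u_0,v)_{L^2}=O(t^{1/4})$. With (7), this gives

$$\|u(t)\|_2^2-\|u_0\|_2^2=\|u(t)-v\|_2^2-\|u_0-v\|_2^2+O(t^{1/4})\ge\tfrac12\|w(t)\|_2^2-C/\ell.$$

Hence (2) and (7) imply

$$\tfrac12\|w(t)\|_2^2+\nu\int_0^t\|\nabla w\|_2^2+\int\operatorname{tr}(\sigma(t)-\sigma_0)\le C/\ell.$$

Adding (21), we find

$$R(t)\le\frac C\ell+C\int_0^t\Big(m'\!\int\omega\mathcal T_++\frac\beta{j^3}\|w\|_2^2\Big).\tag{22}$$

In particular, $R$ is bounded. Put $\varsigma=1/200$, and split $\int\omega\mathcal T_+$ into three regions.

- On $\{\phi(S)>\varsigma j\}$, use $\mathcal T\le\log j$ and $m\omega\le Ch$. The contribution to $m'\int\omega\mathcal T_+$ is at most $C\beta j^{-1}(\log j)R$.
- Since $\int\omega^{1/2}\le C\sqrt t$, the set $\{\omega<\ell^{-\varsigma}/t\}$ has $\omega\,dx$-measure at most $C\ell^{-\varsigma/2}$. Its contribution is at most $C\beta\ell^{-\varsigma/2}$.
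- On the remaining set, $c\ell^{-\varsigma}I\le S\le CjI$ and $h\ge cm\ell^{-\varsigma}/t$. By (16), $z_0+\rho\le C/t$ and $h|S_{11}-S_{22}|\le|\sigma_{11}-\sigma_{22}|+Cj\theta$ there. So (18) gives $\mathcal T_+\le Cm^{-1}\ell^{2\varsigma}(\mathcal A+1/\ell)$.

By Proposition 5 and $\beta\le4/(t\ell)$, the third contribution has integral at most $CL^{2\varsigma-1/48}\le CL^{-\varsigma/2}$ over $J_L$. Summing over the blocks, (22) yields

$$R(t)\le C\ell^{-\varsigma/2}+C\int_0^t\beta\,\frac{\log j}j\,R.$$

The kernel is integrable. By Gronwall's lemma,

$$R(t)\le C\ell^{-\varsigma/2}.\tag{23}$$

*Step 2: the improved bound.* Test the momentum equation on $(t_1,t)$ with $U$, and combine the result with (2). By (7) and weak continuity, $(u(t_1),U(t_1))_{L^2}\to\|u_0\|_2^2$ as $t_1\to0$. Using the last bound in (6), we obtain

$$\|w(t)\|_2^2+2\nu\int_0^t\|\nabla w\|_2^2+\int\operatorname{tr}(\sigma(t)-\sigma_0)\le Ct+2\lim_{t_1\to0}\int_{t_1}^t\!\int(\sigma-u\otimes u):\nabla U.\tag{24}$$

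By (6), $\int|u|^2|\nabla U|\le C\beta R+C\kappa$. Since $\operatorname{div}U=0$, (17) and Lemma 7 give

$$\int\sigma:\nabla U=\int h(S-I):\nabla U+\int(\sigma-hS):\nabla U\le m\int\omega B:\nabla U+C\beta R+C\kappa.$$

By (18),

$$m'\int\omega\mathcal T\le m\beta\int\omega(K_t-I):B+C\beta R.$$

When (21) and (24) are added, the terms linear in $B$ combine into the expression in (8):

$$m\int\omega B:\big(2\nabla U-\beta(I-K_t)\big)\le\frac\mu2\int h|\nabla B|^2+Cm\beta^2t+\frac{Cm\beta}\ell\le\frac\mu2\int h|\nabla B|^2+C\kappa.$$

Therefore

$$R(t)+\nu\int_0^t\|\nabla w\|_2^2\le\mathcal Z(t):=C_2\int_0^t(\beta R+\kappa).$$

By (23), $\mathcal Z\le C\ell^{-\varsigma/2}$. Since $m=(\log\ell)^{-4}$, it follows that $m^{-C_2}\mathcal Z\to0$ as $t\to0$, whatever the value of $C_2$. We may thus integrate $\mathcal Z'\le C_2\beta\mathcal Z+C_2\kappa$ from zero:

$$\mathcal Z(t)\le C_2\int_0^t\Big(\frac{m(t)}{m(s)}\Big)^{C_2}\kappa(s)\,ds\le Cm\int_\ell^\infty\Big(\frac{\log x}{\log\ell}\Big)^{4C_2}\frac{dx}{x^2}\le\frac{Cm}\ell.$$

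This proves (19).

By Cauchy–Schwarz, $\int_{J_L}t^{-1/2}\|\nabla w\|_2\,dt\le C(\log L)^{-2}$, which is summable over powers of $2$. The other half of (20) follows from (10) and (19), together with $\int\rho|U|^2\le C/(t\ell^2)$. ∎

## 7. The contradiction

For $\lambda=1/N$, $N\in\mathbb N$, put $\tilde q=(1-\langle q\rangle^{-\lambda})q$. As $\lambda\to0$, the moments of $\tilde q$ detect only very long polymers. Define

$$X_k=\frac{[\tilde q_1\tilde q_k]}{m\rho},\qquad f(X)=(1-X)_+^2,\qquad \mathcal N_\lambda(t)=\int\omega f(X_1).$$

**Lemma 10.** *There is a nonnegative $\mathcal K\in L^1(0,T)$, independent of $\lambda$, such that for all small $t_1<t_2$ outside a null set,*

$$\mathcal N_\lambda(t_2)\le\mathcal N_\lambda(t_1)+\int_0^{t_2}\mathcal K+C\ell(t_2)^{-1/8}+C\lambda\log j(t_1).\tag{25}$$

*Proof.* Let $z=[\tilde q_1^2]$. We have $|q|\,|\nabla\langle q\rangle^{-\lambda}|\le\lambda$ and $|\nabla^2(\tilde q_1^2)|\le C$. By Cauchy–Schwarz in $q$, the right side of (3) for $F=\tilde q_1^2$ equals

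$$2m\rho\sum_k\partial_kU_1\,X_k+O\Big(1+\big(1+|\nabla w|+\lambda|\nabla U|\big)\sqrt{zz_0}\Big).$$

Where $f'(X_1)\ne0$ we have $z<m\rho$, and hence

$$\rho|X_k|\le\frac{\sqrt{zz_0}}m\le\Xi:=\Big(\frac{\rho z_0}m\Big)^{1/2}.$$

By (17) and (19), $\|\Xi\|_2\le Ct^{-1/2}$.

Use (11) with $n=m$. Since $f''\ge0$, Young's inequality gives the time-integrated form of

$$
\begin{aligned}
\mathcal N_\lambda'\le{}&\int\omega f'(X_1)\Big(2\sum_k\partial_kU_1X_k-\beta X_1\Big)+C\lambda\beta\\
&+C\Big(t^{-1/2}(1+\|\nabla w\|_2)+\frac1m+\int\rho|u|^2\Big).
\end{aligned}\tag{26}
$$

To justify this, first use $z^\varepsilon=[\vartheta_\varepsilon\tilde q_1^2]$. The additional drift term is at most $2|W|z^\varepsilon$ and tends to zero a.e. On the support of $f'$ it is bounded by $2|W|m\rho$, and the other drift terms are dominated using $\Xi$. So dominated convergence applies.

The second line of (26) is integrable by (20). It remains to estimate the first integral.

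Choose a smooth $\xi:[0,\infty)\to[0,1]$ with $\xi=1$ on $[0,1]$ and $\xi=0$ on $[2,\infty)$. Inserting the factor $\xi(z_0/\rho)$ changes the integral by at most

$$C\beta\int_{z_0>\rho}\Xi\le C\beta m^{-1/2}\int\rho^{1/4}z_0^{3/4}\le C\beta m^{1/4}=\frac{C\beta}j.$$

Here we used (17), (19), Hölder's inequality and $\int\rho^{1/4}\le Ct^{3/4}$.

Let $Y$ be the matrix with first row $Y_{1k}=\xi(z_0/\rho)f'(X_1)X_k$ and all other rows zero. The modified integral equals

$$\int\omega Y:\big(2\nabla U-\beta(I-K_t)\big)-\frac\beta j\int\omega Y_{11}.$$

We have $|Y_{11}|\le C$ and $|Y|\le C/m$. By (8), this expression is at most

$$C\beta\Big(t\int\omega|\nabla Y|^2\Big)^{1/2}+\frac{C\beta}{m\ell}+\frac{C\beta}j.$$

The last two terms are integrable.

The functions $F_k=F_0+\tilde q_1\tilde q_k$ are admissible uniformly in $\lambda$, and $X_k=(e^{y_{F_k}}-e^{y_{F_0}})/m$. All these logarithms are bounded where $z_0\le2\rho$. Hence $|\nabla Y|\le Cm^{-2}\sum_{k=0}^d|\nabla y_{F_k}|$. By Lemma 4,

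$$\int_{J_L}\beta\Big(t\int\omega|\nabla Y|^2\Big)^{1/2}dt\le C\Big(\int_{J_L}\beta^2t\,dt\Big)^{1/2}(\log L)^8L^{1/4}\le CL^{-1/8}.$$

Sum over the blocks, and use $\int_{t_1}^{t_2}\beta\le4\log j(t_1)$. ∎

**Proof that the data (5) admit no Leray solution.** For each $\lambda=1/N$, choose $t_1$ outside all the exceptional null sets, with $N^2\le\ell(t_1)\le2N^2$. We let $N\to\infty$ in (25), keeping $t_2$ fixed. The last term of (25) tends to zero.

*At time $t_2$.* Since $\sigma(t_2)$ is the second moment of $\psi(t_2)$, dominated convergence in $q$ gives $X_1\to0$ a.e. Thus

$$\mathcal N_\lambda(t_2)\to\int\omega(t_2).$$

*At time $t_1$.* Jensen's inequality and (17) give

$$\sigma_{11}-[\tilde q_1^2]\le2[\langle q\rangle^{2-\lambda}]\le2z_0^{1-\lambda/2}\le8\Phi+Ct_1^{\lambda/2-1}.$$

By (16),

$$X_1\ge\frac{h-1}{m\rho}S_{11}-\frac{8\Phi}{m\rho}-\frac{Ct_1^{\lambda/2}}{m\,t_1\rho}.\tag{27}$$

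Lemma 7 and (19) show that

$$\int\omega\Big(\Big|\frac{h-1}{m\rho}-\chi\Big|+\phi(S)+\frac\Phi{m\rho}\Big)\le\frac C{\ell(t_1)}\to0.$$

Outside a set of $\omega\,dx$-measure $O(\ell^{-1/2})$ we have $t_1\rho\ge1/\ell$. There the last term of (27) is at most $C\ell m^{-1}e^{-N/2}$, which tends to zero. Hence $(\chi-X_1)_+\to0$ in $\omega\,dx$-measure. Since $f$ is bounded, decreasing and Lipschitz on $[0,\infty)$,

$$\mathcal N_\lambda(t_1)\le\int\omega(t_1)(1-\chi)^2+o(1).$$

Insert these two limits into (25), and then let $t_2\to0$. We obtain

$$\lim_{t\to0}\int\chi\rho_t\le\lim_{t\to0}\int\chi(1-\chi)^2\rho_t.$$

For $d=2$ this says $1\le0$. For $d=3$ it says $\int_{\mathbb R}\chi_0\le\int_{\mathbb R}\chi_0(1-\chi_0)^2$. Both are false. ∎

## 8. Density: end of the proof of Theorem 1

Consider data $(\bar u,\bar\psi)\in\mathcal X$ such that $\bar u\in C_c^\infty$ and the stress satisfies $n^{-1}I\le\bar\sigma\le nI$ for some $n$. These data are dense in $\mathcal X$. Indeed, one can replace a given $\psi_0(x,\cdot)$ by $M$ wherever the bounds fail, and let $n\to\infty$.

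Given such data, put

$$u_0=\bar u+U(0),\qquad \psi_0(x,\cdot)=\bar\psi(x,\cdot)*\mathsf N(0,\Sigma(x)),$$

where $\mathsf N(0,\Sigma)$ is the centred Gaussian measure with covariance $\Sigma$. Then $\sigma_0=\bar\sigma+\Sigma$. Convolution does not increase $\int\psi\log\psi\,dq$, so these data lie in $\mathcal X$.

As $t_0\to0$, we have $\Sigma\to0$ a.e. and in $L^1$. So $\psi_0\to\bar\psi$ in $L^1$ with convergence of second moments, and hence $(u_0,\psi_0)\to(\bar u,\bar\psi)$ in $\mathcal X$.

Every compact set of positive definite matrices lies in a cone generated by finitely many positive definite matrices. We can therefore write

$$\bar\sigma=\frac1{2n}I+\sum_ic_i(x)K^i,$$

where the sum is finite, the $c_i\ge0$ are bounded and measurable, and the $K^i>0$ are constant matrices of trace $d$. Let $c_i(t)$ be the Neumann heat flow of $c_i$. Make three changes in the proof:

- replace $U$ by $U+\bar u$;
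- replace the constant $1$ in $h$ by $1/(2n)$;
- add atoms with weights $c_i(t)$ and matrices $K^i$ to the integral in (15) and to $\theta$.

The added fields are bounded, and $K^i\ge I/j(t)$ for small $t$. So (6)–(8) and Lemma 7 remain valid, with $h-1/(2n)$ in place of $h-1$. The minimiser at $t=0$ is still $P=I$. Sections 4–7 use $\psi_0$ only through $\sigma_0$, and therefore apply unchanged. These data admit no Leray solution, and Theorem 1 is proved. ∎

## 9. Proof of Theorem 2

We use the following output of the construction in [5, Section 4]. There are pairs $(u^n,\psi^n)$ and a generalised dissipative solution $(u,\psi,m_{NS},m_{OB})$ such that:

- the solenoidal fields $u^n$ are bounded in $L^\infty_tL^2_x\cap L^2_tH^1_0$;
- $\psi^n$ satisfies item 2 of our definition, with velocity $u^n$ and datum $\psi_0$;
- $\psi^n\to\psi$ in $L^1_{t,x,q}$;
- $\sigma(\psi^n)$ converges weakly-$*$, as measures, to $\sigma(\psi)+m_{NS}$.

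It suffices to prove that $m_{NS}=0$. We may assume $p<\infty$.

For $r\ge1$, let $F_r=\langle q\rangle^4/(r^2+\langle q\rangle^2)$. These functions are admissible uniformly in $r$. Put $Z=\big(\int F_r^\varepsilon\psi^n\,dq\big)^{p/2}$. By (4) and Ladyzhenskaya's inequality,

$$\frac d{dt}\|Z\|_2^2+c\|\nabla Z\|_2^2\le C\int(1+|\nabla u^n|)Z^2\le c\|\nabla Z\|_2^2+C(1+\|\nabla u^n\|_2^2)\|Z\|_2^2.$$

Apply Gronwall's lemma and let $\varepsilon\to0$:

$$\sup_n\Big\|\int F_r\psi^n\,dq\Big\|_{L_t^\infty L_x^p}\le C\Big\|\int F_r\psi_0\,dq\Big\|_p.$$

Since $\sigma_0\in L^p$, the right side tends to zero as $r\to\infty$, by dominated convergence. Also $F_r\ge|q|^2/2$ for $|q|\ge r$. The second moments of $\psi^n$ are therefore uniformly tight in $q$. Hence $\sigma(\psi^n)\to\sigma(\psi)$ in $L^1$, so $m_{NS}=0$ and $(u,\psi)$ is a Leray solution. ∎
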